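\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{How Long Normal Diffusion Lasts: The Crossover Scale of the Toda Chain with Weak Conservative Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Momentum-conserving chains conduct heat anomalously, yet near an integrable limit they seem to obey Fourier's law over many scales. The accepted explanation rests on a conjectured splitting of the flux into a kinetic and a hydrodynamic part. We prove the resulting three-regime scenario for the Green-Kubo conductivity $\kappa$ of the Toda chain with momentum exchanges at rate $\gamma$, at every temperature and pressure. Up to factors independent of $\gamma$, the conductivity at time scale $t$ equals $t$ until $t=1/\gamma$ and then stays at $1/\gamma$ until $t=\gamma^{-3}$. Afterwards $\gamma\kappa$ lies between the powers $1/4$ and $1/2$ of $\gamma^3t$. The crossover therefore occurs at the cube of the collision time, whatever the asymptotic exponent. We also show that the kinetic scaling function exists and saturates at a finite, nonzero value. The proof uses bilinears of the Toda charges and their currents, and it identifies what is missing in the harmonic chain.
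\end{abstract}
\maketitle

The thermal conductivity of a one-dimensional chain that conserves stretch, momentum and energy is expected to diverge with the length $L$ as $L^\eta$~\cite{reviews}. Fluctuating hydrodynamics predicts the Kardar-Parisi-Zhang (KPZ) value $\eta=1/3$ in the generic case~\cite{KPZ}. Simulations of nearly integrable models nevertheless show long plateaus on which the conductivity hardly changes. Examples are the Toda chain with conservative noise~\cite{ILOS} and the hard-point gas with almost equal masses~\cite{Chen}.

Lepri, Livi and Politi~\cite{LLP} accounted for these plateaus by conjecturing that the flux is a sum $J_N+J_A$. The kinetic term is a function $j_N(L/\ell)$ of the length in units of the quasi-particle mean free path $\ell$. The hydrodynamic term is $c_AL^{\eta-1}$, with an amplitude taken to be insensitive to the perturbation. Transport is then ballistic below $\ell$, normal up to $\ell_c\approx\ell^{1/\eta}$, and anomalous beyond. For the Toda chain with exchange rate $\gamma$ they found $\ell\approx1/\gamma$ and $\eta$ close to $1/2$, which gives $\ell_c\approx\gamma^{-2}$. Their later simulations of another noisy anharmonic chain favor $\eta=1/3$~\cite{LLP26}, which would give $\gamma^{-3}$. For nearly integrable quantum gases, the analogous crossover has been estimated by combining kinetic theory with fluctuating hydrodynamics~\cite{LP}.

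Much less has been proved. The method of Basile, Bernardin and Olla~\cite{BBO} bounds the Green-Kubo conductivity at time $t$ by a multiple of $\sqrt{t/\gamma}$. This bound is attained by the harmonic chain, which has no plateau. Bernardin and Gon\c{c}alves~\cite{BG} obtained a lower bound $c(\gamma)t^{1/4}$ for an exponential model with two conservation laws, and suggested an extension to the Toda chain. Bernardin and Olla~\cite{BO} used the Toda charges to bound the conductivity from below when the noise destroys momentum. None of these results shows that a momentum-conserving Toda chain has a plateau, or where it ends.

In this Letter we settle both questions for the Green-Kubo conductivity. The Hamiltonian, on a ring of $N$ sites, is
\begin{equation}
H=\sum_x\left[\frac{p_x^2}{2}+e^{-r_x}+r_x-1\right],
\end{equation}
where $r_x$ is the stretch of the bond $(x,x+1)$. With $a_x=e^{-r_x}$, the Liouville operator $A$ acts as
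\[
Ar_x=p_{x+1}-p_x,\qquad Ap_x=a_{x-1}-a_x\equiv f_x .
\]
The full generator is $A+\gamma S$, where $S=\sum_x(\sigma_x-1)$ and $\sigma_x$ exchanges $p_x$ with $p_{x+1}$. This is the bulk dynamics of Refs.~\cite{ILOS,LLP}. Brackets denote the product Gibbs state with weight $\exp[-(p_x^2/2+a_x+Pr_x)/T]$ per site. Here $T>0$ and $P=\langle a_x\rangle>0$ are arbitrary, and the mechanical pressure is $P-1$. We set $\hat a_x=a_x-P$. The heat current is $\hat\jmath_x=p_x\hat a_{x-1}$, its total is $\mathcal J=\sum_x\hat\jmath_x$, and the conductivity at time scale $t$ is
\begin{equation}
\kappa_N(t,\gamma)=\frac1{NT^2}\int_0^\infty e^{-t'/t}\,\langle\mathcal J(t')\mathcal J(0)\rangle\,dt' .
\label{GK}
\end{equation}
We omit the constant of order $\gamma$ due to the energy carried by the exchanges themselves. The letters $c,C$ denote positive constants that never depend on $\gamma$, $t$ or $N$, and $\asymp$ means equality up to such constants.

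Our main result is the following. \emph{For all $0<\gamma\le1$, $t>0$ and $N\ge C(1+t)$,}
\begin{subequations}\label{main}
\begin{align}
&\kappa_N\asymp t &&\text{for } t\le\gamma^{-1},\label{mainA}\\
&\kappa_N\asymp \gamma^{-1} &&\text{for } \gamma^{-1}\le t\le\gamma^{-3},\label{mainB}\\
&c\,(\gamma^3t)^{1/4}\le\gamma\kappa_N\le C\,(\gamma^3t)^{1/2} &&\text{for } t\ge\gamma^{-3}.\label{mainC}
\end{align}
\end{subequations}
Thus $\gamma\kappa_N$ stays bounded if and only if $\gamma^3t$ does. No value of $\eta$ enters this statement.

We also obtain a precise form of the conjectured splitting. Let $\kappa=\limsup_{N\to\infty}\kappa_N$. \emph{The limit $K(\xi)=\lim_{\gamma\to0}\gamma\kappa(\xi/\gamma,\gamma)$ exists and is nondecreasing in $\xi$, and}
\begin{equation}
\kappa(t,\gamma)=\frac{K(\gamma t)}{\gamma}+\kappa_A(t,\gamma),\qquad
\kappa_A\ge0,\qquad K(\xi)\asymp\frac{\xi}{1+\xi}.
\label{split}
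\end{equation}
In particular, the kinetic conductivity $\kappa_0=K(\infty)$ is finite and positive. The ratio $K(\xi)/\xi$ is the counterpart of $j_N(\xi)$, and it agrees up to constants with the fitting formula of Ref.~\cite{LLP}.

The heuristic reason for the cube is that long-lived quasi-particles also make the sound damping $D$ large, of order $1/\gamma$. Pairs of sound modes then add $\sqrt{t/D}$ to the conductivity, and this reaches the plateau height at $t=\gamma^{-3}$. The proof below uses no hydrodynamic or kinetic assumption. It consists in building trial functions for two variational formulas of the resolvent method~\cite{LQSY,BBO,BG}.

We first recall these formulas. The Hamiltonian flow has bounded orbits and preserves the Gibbs state, so $A$ is skew-adjoint for the norm $\|X\|^2=\langle X^2\rangle$. The operator $B=1/t-\gamma S$ is bounded, symmetric and strictly positive. Put $\|X\|_\pm^2=\langle XB^{\pm1}X\rangle$ and $E=NT^2\kappa_N=\langle\mathcal J(B-A)^{-1}\mathcal J\rangle$. Then
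\begin{equation}
\frac{\langle\mathcal JX\rangle^2}{\|X\|_+^2+\|AX\|_-^2}\;\le\;E\;=\;\min_Y\left(\|\mathcal J-AY\|_-^2+\|Y\|_+^2\right),
\label{var}
\end{equation}
with $X,Y$ in the domain of $A$. To check this, define $X_*\mp Y_*=(B\mp A)^{-1}\mathcal J$. One finds $\mathcal J=BX_*+AY_*$, $BY_*=-AX_*$ and $E=\|X_*\|_+^2+\|Y_*\|_+^2$. The Schwarz inequality, applied to
\[
\langle\mathcal JX\rangle=\langle XBX_*\rangle-\langle Y_*AX\rangle,\qquad
E=\langle(\mathcal J-AY)X_*\rangle+\langle YBY_*\rangle,
\]
gives Eq.~(\ref{var}), and the minimum is attained at $Y_*$.

The norms will be estimated by
\begin{equation}
\|X\|_-^2\le t\|X\|^2,\qquad
\Big\|\sum_x(1-\sigma_x)H_x\Big\|_-^2\le\frac2\gamma\sum_x\|H_x\|^2,\qquad
\|Y\|_+^2\le\Big(\frac1t+4M\gamma\Big)\|Y\|^2 .
\label{norms}
\end{equation}
The first bound follows from $B\ge1/t$. The second follows by duality from $-\langle YSY\rangle=\frac12\sum_x\|(1-\sigma_x)Y\|^2$. The third holds when $Y$ is a sum of terms containing at most $M$ momenta each: in the Hermite expansion of such a $Y$, each orthogonal component is affected by at most $2M$ exchanges.

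The choice $Y=0$ gives $\kappa_N\le Ct$. For a lower bound we take, as in Ref.~\cite{BO}, a Toda charge: $X=\sum_x[p_x^3+3(p_x+p_{x+1})a_x]$. It satisfies $AX=0$, $\|X\|^2\le CN$ and $\langle\mathcal JX\rangle=3NPT^2$. Hence
\begin{equation}
\frac{c\,t}{1+\gamma t}\le\kappa_N\le Ct .
\label{easy}
\end{equation}
This proves Eq.~(\ref{mainA}) and the lower bound in Eq.~(\ref{mainB}).

The remaining bounds come from a decomposition of local observables that does not involve $\gamma$. By a \emph{local function} we mean a finite sum of finite products of momenta and of smooth functions $\psi(r_x)$, where $\psi$ and each of its derivatives are bounded by a power of $2+|r|+e^{-r}$. This class is preserved by $A$, by the exchanges and by the unit shift $\tau$. Its members have finite moments and, on a ring, lie in the domain of $A$. We write $\overline F(\delta)$, with $\delta=(u,\delta T,\delta P)$, for the average of $F$ in the Gibbs state with mean velocity $u$ and parameters $T'=T+\delta T$, $P'=P+\delta P$.

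Call a local function $F$ \emph{removable} if there are constants $M,C$ such that, for every integer $R\ge1$, one can write
\begin{gather}
F=Ag+\sum_x(1-\sigma_x)h_x+w+(1-\tau)\phi,\label{dec}\\
\sum_x\|h_x\|^2\le C,\qquad \|w\|^2\le C/R,\qquad \|g\|^2+\|\phi\|^2\le CR .\label{decb}
\end{gather}
We impose three conditions on the local functions $g,h_x,w,\phi$. All of them, and all bonds with $h_x\neq0$, lie in $[-M,MR]$. The function $g$ is a sum of terms containing at most $M$ momenta each. Finally, each function is \emph{anchored}, meaning that its average over the variables in $[-M,M]$ vanishes when the other variables are held fixed. Anchoring makes two such functions orthogonal whenever one is shifted by more than $2M$ sites.

Equation~(\ref{dec}) is a quantitative relative of the fluctuation-dissipation equations of lattice gases~\cite{LY}. Removable functions form a linear space, and the key fact is that
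\begin{equation}
\textit{every local function $F$ with $\overline F(\delta)=O(|\delta|^2)$ is removable.}
\label{key}
\end{equation}
We prove this in four steps. Steps (i) and (ii) use integrability to cancel $\overline F$ through fifth order. Steps (iii) and (iv) use the exchanges to dispose of what is left.

(i) \emph{Antisymmetric bilinears of charges and currents are removable.} Let $(q,j)$ and $(q',j')$ be centered local densities and currents, so that $Aq_x=j_x-j_{x+1}$ and likewise for the primed pair. Consider
\[
O_d=q_0j'_d-j_1q'_d .
\]
This is the lattice $T\bar T$ operator~\cite{TT}. As is known in that context, changing $d$ alters it only by a time derivative and a gradient:
\[
O_d-O_{d+1}=A(q_0q'_d)-(1-\tau)(j_0q'_d).
\]
Fix $d_0$ so large that, for $d\ge d_0$, the primed factors lie to the right of the unprimed ones. Multiply the identity for $d=d_0+i$ by $1-i/R$ and sum over $0\le i<R$. The result is Eq.~(\ref{dec}) for $F=O_{d_0}$, with $h_x=0$ and
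\[
w=\frac1R\sum_{i=1}^RO_{d_0+i},\qquad g=q_0Z,\qquad \phi=-j_0Z,\qquad Z=\sum_{i=0}^{R-1}\Big(1-\frac iR\Big)q'_{d_0+i}.
\]
The factors $q_0,j_0,j_1$ provide the anchoring. The bounds (\ref{decb}) hold because the primed factors are centered and have correlations of finite range. So $O_{d_0}$ is removable, and by independence
\begin{equation}
\overline{O_{d_0}}=\overline q\;\overline{j'}-\overline j\;\overline{q'} .
\label{Obar}
\end{equation}

(ii) \emph{Sums of the averages (\ref{Obar}) reproduce, up to $O(|\delta|^6)$, every polynomial in $\delta$ without constant or linear terms.} Let $\mathsf L$ be the symmetric tridiagonal Lax matrix~\cite{Flaschka}, with $\mathsf L_{xx}=p_x$ and $\mathsf L_{x,x+1}=\sqrt{a_x}$. Each real polynomial $Q$ gives a conserved pair
\[
q_x=Q(\mathsf L)_{xx},\qquad j_x=\sqrt{a_{x-1}}\;Q(\mathsf L)_{x-1,x},
\]
not yet centered. Both are polynomials in the $p$'s and $a$'s, and $j_x$ is divisible by $a_{x-1}$. We use $u$, $T'$ and $\alpha=P'/T'$ as coordinates. The known thermal density of states of $\mathsf L$~\cite{DOS} is equivalent to the formula
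\begin{equation}
\Psi_Q\equiv\int_0^\alpha\overline q\;d\alpha'=\int_{\mathbb R}Q(u+\sqrt{T'}\,v)\,\nu_\alpha(v)\,dv,\qquad
\nu_\alpha(v)=\frac{1}{\sqrt{2\pi}\,\Gamma(\alpha)D_{-\alpha}(iv)D_{-\alpha}(-iv)},
\label{dos}
\end{equation}
where $D_{-\alpha}$ is the parabolic cylinder function.

The currents follow from a standard sum rule~\cite{SpohnJ}. In any Gibbs state, stationarity gives $\langle Aq_x;r_0\rangle+\langle q_x;Ar_0\rangle=0$, where the semicolon denotes covariance. Multiplying by $x$ and summing yields $\sum_x\langle j_x;r_0\rangle=-\sum_x\langle q_x;p_0\rangle$, that is, $\partial_\alpha\overline j=T'\partial_u\overline q$. The factor $a_{x-1}$ makes $\overline j$ vanish as $\alpha\to0$. Therefore
\begin{equation}
\overline q=\partial_\alpha\Psi_Q,\qquad \overline j=T'\,\partial_u\Psi_Q .
\label{pot}
\end{equation}

We claim that the Taylor polynomial of $\Psi_Q$ at $\delta=0$, of any fixed degree, can be prescribed freely by choosing $Q$. Suppose not, and put $s=\sqrt{T'}$. Then some nonzero constant-coefficient differential operator $\mathcal D$ in $(u,s,\alpha)$ annihilates every $\Psi_Q$ at $\delta=0$. This means that all moments of
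\[
\mathcal E(\zeta)=\mathcal D\left[s^{-1}\nu_\alpha\big((\zeta-u)/s\big)\right]_{\delta=0}
\]
vanish. We use two classical expansions~\cite{WW}, both locally uniform in complex $\alpha$. In closed subsectors of $|\arg z|<3\pi/4$ one has $D_{-\alpha}(z)=z^{-\alpha}e^{-z^2/4}[1+O(z^{-2})]$. For $\pi/2\le\arg z\le\pi$ one has
\begin{equation}
D_{-\alpha}(z)=z^{-\alpha}e^{-z^2/4}\,[1+O(z^{-2})]-\frac{\sqrt{2\pi}\,e^{-i\pi\alpha}}{\Gamma(\alpha)}\,z^{\alpha-1}e^{z^2/4}\,[1+O(z^{-2})].
\label{asy}
\end{equation}
By the first expansion and Cauchy's estimates, $\nu_\alpha$ and its derivatives have Gaussian decay on the real axis. This justifies differentiating under the integral, and it shows that the Fourier transform of $\mathcal E$ is entire. Since the moments vanish, $\mathcal E$ is zero on the real axis, and hence zero as a meromorphic function.

Now consider the poles. The functions $D_{-\alpha}(\pm z)$ are independent solutions of the same second-order equation, so all poles of $\nu_\alpha$ are simple. Apply Rouch\'e's theorem in the variable $z^2/2$, on unit discs around the points where the two leading terms of Eq.~(\ref{asy}) cancel. For all large integers $k$ this gives poles $v_k(\alpha)$, analytic on a fixed complex neighborhood of $\alpha=P/T$, with
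\[
\tfrac12v_k^2=2\pi ik+(\alpha-\tfrac12)\ln k+O(1)
\]
uniformly there. Cauchy's estimate then gives $v_k\,\partial_\alpha v_k=\ln k+O(1)$.

Let $\mathcal D$ have order $n$ and principal symbol $\Pi$. The operator acts on a simple pole located at $\zeta=u+sv_k(\alpha)$. It produces a pole of order $n+1$ whose coefficient is a nonzero multiple of $\Pi(1,v_k,s\,\partial_\alpha v_k)$. This expression must therefore vanish for all large $k$. But the monomial $v_k^m(\partial_\alpha v_k)^l$ has modulus of order $k^{(m-l)/2}(\ln k)^l$, and different pairs $(m,l)$ give different growth rates. One monomial of $\Pi$ thus dominates all the others, which is a contradiction. The claim follows.

We apply the claim at degree six, and from now on we center the charges and currents. By Eq.~(\ref{pot}), $\overline q$ can be made equal to any nonconstant monomial $\mathsf m(\delta)$, up to $O(|\delta|^6)$. For the primed pair, prescribing $\Psi=u^2/(2T')$ gives $(\overline{q'},\overline{j'})=(0,u)$ to the same accuracy, and prescribing $\Psi=u\,\delta T/T'$ gives $(0,\delta T)$. Equation~(\ref{Obar}) then yields $\mathsf m\,u$ and $\mathsf m\,\delta T$. Finally, the momentum itself has $(\overline{q'},\overline{j'})=(u,\delta P)$ and yields $\mathsf m\,\delta P-u\overline j$, whose second term is already covered. This proves (ii). After subtracting finitely many bilinears, we may therefore assume in (\ref{key}) that $\overline F=O(|\delta|^6)$.

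For the next step, write $F\sim F'$ when $F-F'$ is a finite sum of terms $Ag$ and $(1-\sigma_x)h$ with $g,h$ local. Equivalent functions have the same average $\overline F$. Their difference is removable, as one sees by centering each $g$ and $h$ and taking $M$ large. We call $p_x$, $p_x^2-T$ and $\hat a_x$ the \emph{elementary fields}.

(iii) \emph{If $\overline F=O(|\delta|^6)$, then $F$ is equivalent to a finite sum of products}
\begin{equation}
G\,b^1_{x_1}b^2_{x_2}b^3_{x_3}b^4_{x_4}b^5_{x_5},
\label{prod}
\end{equation}
\emph{where $G$ is centered and local, the $b^i$ are elementary fields, and $x_1<\dots<x_5$ lie to the right of $G$.} The argument is an algebraic version of the one by which Fritz, Funaki and Lebowitz characterized the stationary states of such dynamics~\cite{FFL}.

Permuting momenta does not change the equivalence class of a function. Let $m_k$ stand for a factor $p_y^k$ whose momentum occurs nowhere else in the product, with $m_0=1$. Every local function is then equivalent to a sum of terms $\Phi G$, where $\Phi$ is a polynomial in the $m_k$ and $G$ depends only on stretches. The momenta in $\Phi$ may be placed at any convenient sites. We first show that
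\begin{equation}
f_x\Phi G\sim0\qquad\text{if $G$ does not depend on $r_{x-1}$ or $r_x$.}
\label{R1}
\end{equation}
Let $x\ne x'$ be two such sites, and place the momenta of $\Phi$ far away. Then
\[
A[(p_x-p_{x'})\Phi G]=(f_x-f_{x'})\Phi G+(p_x-p_{x'})A(\Phi G).
\]
The last term is equivalent to zero, because $A(\Phi G)$ contains neither $p_x$ nor $p_{x'}$. So the class of $f_x\Phi G$ is the same for all admissible $x$. Next choose a polynomial $\Phi_1$ in the distant momenta with $\sum_y\partial\Phi_1/\partial p_y=\Phi$. Since $AG=\sum_z(p_{z+1}-p_z)\partial_zG$, where $\partial_z=\partial/\partial r_z$, we have $\Phi_1AG\sim0$. Hence $0\sim A(\Phi_1G)\sim\sum_yf_y(\partial\Phi_1/\partial p_y)G\sim f_x\Phi G$, which is Eq.~(\ref{R1}).

Now let $x$ and $G$ be arbitrary, and expand $A(p_x^k\Phi G)\sim0$ with the momenta of $\Phi$ far away. The terms in which $A$ acts on $\Phi$ drop out by Eq.~(\ref{R1}). Writing $AG=\sum_zp_z(\partial_{z-1}-\partial_z)G$, whose coefficients sum to zero, we find
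\begin{equation}
\Phi\left[k\,m_{k-1}f_x+(m_{k+1}-m_1m_k)(\partial_{x-1}-\partial_x)\right]G\sim0 .
\label{R2}
\end{equation}
Put $\Theta=m_2-m_1^2$. Subtract from Eq.~(\ref{R2}) its case $k=1$, with $\Phi$ replaced by $km_{k-1}\Phi$. Taking $G=r_{x-1}G'$, with $x$ far from $G'$, we obtain
\[
\Phi\,(m_{k+1}-m_1m_k-k\Theta m_{k-1})\,G'\sim0 .
\]
This recursion eliminates every $m_k$ with $k\ge3$. The case $k=1$ of Eq.~(\ref{R2}) also says that the class of $\Phi(\hat a_y+\Theta\partial_y)G$ is independent of $y$. For any site $z$ on which $G$ does not depend, it follows that
\begin{equation}
\Phi\,(\hat a_y+T\partial_y)G\sim\Phi\left[\hat a_zG-(\Theta-T)\,\partial_yG\right].
\label{R3}
\end{equation}

Any local function $G$ of the stretches in an interval $I$ can be written as
\begin{equation}
G=\langle G\rangle+\sum_{y\in I}(\hat a_y+T\partial_y)G_y,
\label{stein}
\end{equation}
with local $G_y$ that depend only on the stretches in $I$. By telescoping products, it suffices to solve Stein's equation $(\hat a+T\partial)\psi=\varphi$ for a centered function $\varphi$ of one variable. With $V(r)=e^{-r}+Pr$, the solution is
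\[
\psi(r)=\frac{e^{V(r)/T}}{T}\int_{-\infty}^r\varphi\,e^{-V/T}=-\frac{e^{V(r)/T}}{T}\int_r^{\infty}\varphi\,e^{-V/T}.
\]
The two forms give the required growth bound for $r\to-\infty$ and $r\to+\infty$, respectively. The equation itself then bounds the derivatives of $\psi$.

Let $I$ contain the support of $F$, and fix sites $z_1<\dots<z_6$ to its right. Apply Eqs.~(\ref{stein}) and (\ref{R3}) six times to the factor supported in $I$, using in each term the first $z_i$ that is still free. Each application either leaves a constant in place of that factor, or extracts one factor $\hat a_{z_i}$ or $\Theta-T=(m_2-T)-m_1^2$. We arrive at a finite sum
\[
F\sim\sum_{i,l,k}m_1^i\,(m_2-T)^l\,\hat a_{z_1}\cdots\hat a_{z_k}\,G_{ilk},
\]
where $G_{ilk}$ is supported in $I$ and is constant if $i+l+k<6$. Its average is $\sum u^i(\delta T+u^2)^l(\delta P)^k\,\overline{G_{ilk}}$. Since $(u,\delta T+u^2,\delta P)$ are coordinates near $\delta=0$, the hypothesis forces all those constants to vanish. Each surviving term has at least six elementary fields, whose momenta we place at distinct sites beyond $z_6$. Keep the five rightmost fields and absorb the others into $G$. Then $G$ contains an independent centered factor and is itself centered. This proves (iii).

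(iv) \emph{Each product (\ref{prod}) is removable.} We spread the five fields over blocks of doubling size, in the manner of the multiscale estimates of Ref.~\cite{GJ}. For even $n$ and $1\le i\le5$, choose real weights $\chi^i_n$ supported on $[2in,(2i+1)n)$ and constant on each half of this interval, such that
\[
\sum_x\chi^i_n(x)=1,\qquad\sum_xx\,\chi^i_n(x)=0 .
\]
These weights change sign and satisfy $|\chi_n^i|\le C/n$. Set $\Xi^i_n=\sum_x\chi^i_n(x)b^i_x$ and $F_n=G\prod_i\Xi^i_n$. By permutations and Eq.~(\ref{R1}), the fields in (\ref{prod}) can be moved to the right, starting with the last one. The product is therefore equivalent to $F_{n_0}$ for a fixed large even $n_0$.

To pass from $F_n$ to $F_{2n}$, replace the factors one at a time in the order $i=5,\dots,1$. Each difference has the form $(\Xi^i_n-\Xi^i_{2n})W$, where $W$ is $G$ times the other four averages. The support of $W$ is at distance at least $n$ from the interval $[2in,(4i+2)n]$. Both $b^l$ and $Ab^l$ are centered and local, so each average and its image under $A$ have squared norm at most $C/n$. By independence of the blocks,
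\[
\|W\|^2+\|AW\|^2\le Cn^{-4}.
\]
Define $\lambda_x=\sum_{y\le x}(\chi^i_n-\chi^i_{2n})(y)$ and $\mu_x=\sum_{y<x}\lambda_y$. The two moment conditions make both vanish outside $[2in,(4i+2)n]$. Moreover $|\lambda_x|\le C$, $|\mu_x|\le Cn$, and
\[
\Xi^i_n-\Xi^i_{2n}=\sum_x\lambda_x(b^i_x-b^i_{x+1}).
\]
If $b^i$ is a function of the momentum, the difference is $\sum_x(1-\sigma_x)h_x$ with $h_x=\lambda_xb^i_xW$. If $b^i=\hat a$, then $\Xi^i_n-\Xi^i_{2n}=AZ$, where now $Z=\sum_x\lambda_xp_{x+1}=\sum_x\mu_x(p_x-p_{x+1})$. In that case the difference is $Ag+\sum_x(1-\sigma_x)h_x$ with
\[
g=ZW,\qquad h_x=-\mu_x\,p_x\,AW .
\]
In both cases $\|g\|^2+\sum_x\|h_x\|^2\le C/n$, and every term is anchored by $G$ or $AG$. The norms are thus summable over $n=n_0,2n_0,4n_0,\dots$ We stop at the first $n\ge R$ and put $w=F_n$, so that $\|w\|^2\le CR^{-5}$. The supports have length at most $CR$, and each term of $g$ contains a bounded number of momenta. This proves (iv) and completes the proof of (\ref{key}).

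We can now establish the plateau. The heat current $\hat\jmath_0$ has average $u\,\delta P$, so it is removable. Sum Eq.~(\ref{dec}) over all shifts on a ring with $N\ge CR$. The gradient cancels, leaving
\[
\mathcal J=AY+\sum_z(1-\sigma_z)H_z+\mathcal W,\qquad
Y=\sum_x\tau^xg,\quad H_z=\sum_x\tau^xh_{z-x},\quad \mathcal W=\sum_x\tau^xw .
\]
By anchoring, $\|Y\|^2\le CNR$, $\sum_z\|H_z\|^2\le CN$ and $\|\mathcal W\|^2\le CN/R$. For $t\ge1/\gamma$, Eqs.~(\ref{var}) and (\ref{norms}) give
\begin{equation}
\kappa_N\le C\left(\frac1\gamma+\frac tR+\gamma R\right)\le C\left(\frac1\gamma+\sqrt{\gamma t}\right),
\qquad R=\big\lceil\sqrt{t/\gamma}\,\big\rceil .
\label{upper}
\end{equation}
This proves the upper bounds in Eqs.~(\ref{mainB}) and (\ref{mainC}). For $t\ge\gamma^{-3}$ it improves the bound $\sqrt{t/\gamma}$ by a full factor of $\gamma$.

It remains to show that the plateau does end at $\gamma^{-3}$. As in Refs.~\cite{LQSY,BG,quad}, we start from a trial function that is quadratic in the conserved fields. We then correct it with Eq.~(\ref{dec}), which is what produces the sharp dependence on $\gamma$. Let $t\ge\gamma^{-3}$ and keep $R$ as in Eq.~(\ref{upper}). With $e_x=p_x^2/2+a_x$, let
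\[
\pi_x=c_1(r_x-\langle r_x\rangle)+c_2(e_x-\langle e_x\rangle)
\]
be the orthogonal projection of $\hat a_x$ onto the centered stretch and energy at site $x$. It is nonzero because $\langle\hat a_xr_x\rangle=-T$. Its current under $A$ is $(c_2P-c_1)p_x+c_2\hat\jmath_x$. The remainder $\rho=\hat a_0-\pi_0$ is orthogonal to $1,r_0,p_0,e_0$. Hence $\overline\rho=O(|\delta|^2)$, and $\rho$ is removable. We take one value of $M$ that works for both $\rho$ and $\hat\jmath_0$, and set
\[
\Lambda=10M\big\lceil\gamma^{1/4}t^{3/4}\big\rceil .
\]
The condition $t\ge\gamma^{-3}$ ensures that $\Lambda\ge10MR$. Also $\Lambda\le Ct$, so we may assume $N\ge100\Lambda$.

Define the odd kernel
\[
\omega(d)=-\mathrm{sgn}(d)\,\Lambda^{-2}\max\big(0,\ \Lambda-\big||d|-2\Lambda\big|\big)
\]
and its sum $\Omega(d)=\sum_{d'<d}\omega(d')$. The function $\Omega$ lies in $[0,1]$, equals $1$ for $|d|\le\Lambda$, and vanishes for $|d|\ge3\Lambda$. Furthermore,
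\begin{equation}
\sum_d\omega(d)^2\le\frac C\Lambda,\qquad\sum_d[\omega(d+1)-\omega(d)]^2\le\frac C{\Lambda^3}.
\label{ker}
\end{equation}
The uncorrected trial function is $X_0=\sum_{x,y}\Omega(x-y)p_x\pi_y$. Independence gives $\langle\mathcal JX_0\rangle=NT\langle\pi_0^2\rangle$ and $\|X_0\|^2\le CN\Lambda$. Since $\Omega$ is constant near the origin,
\[
(\sigma_z-1)X_0=(p_z-p_{z+1})\sum_y\omega(z-y)\pi_y-\frac{c_2}2(p_z^2-p_{z+1}^2)\sum_x\omega(x-z-1)p_x .
\]
Therefore $\|X_0\|_+^2\le CN(\Lambda/t+\gamma/\Lambda)$. With the notation $[F,b]=\sum_{x,y}\omega(x-y)(\tau^xF)\,b_y$, summation by parts gives
\begin{equation}
AX_0=[\rho,\pi]+[c_2\hat\jmath_0,p].
\label{AX}
\end{equation}
The terms $[\pi_0,\pi]$ and $[p_0,p]$ are absent because $\omega$ is odd.

In each bracket $[F,b]$ of Eq.~(\ref{AX}), $F$ is removable and $Ab_y=\iota_y-\iota_{y+1}$, where $\iota_y$ is a centered function of sites $y-1$ and $y$. The site $y$ is far from everything in the decomposition of $\tau^xF$. Inserting Eq.~(\ref{dec}) and summing by parts, we get
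\begin{align*}
[F,b]&=A[g,b]+\sum_z(1-\sigma_z)H'_z+\mathcal W',\qquad
H'_z=\sum_{x,y}\omega(x-y)(\tau^xh_{z-x})\,b_y,\\
\mathcal W'&=[w,b]+\sum_{x,y}\Big\{[\omega(x-y+1)-\omega(x-y)](\tau^xg)\,\iota_y+[\omega(x-y)-\omega(x-y-1)](\tau^x\phi)\,b_y\Big\}.
\end{align*}
To estimate any of these double sums, split it according to the sign of $x-y$. Within one part, the terms $(x,y)$ and $(x',y')$ are orthogonal unless $|y-y'|\le1$, because otherwise the outermost factor $b$ or $\iota$ is independent of the rest. If $|y-y'|\le1$, their covariance factorizes, and by anchoring it vanishes unless $|x-x'|\le2M$. Each term is thus correlated with a bounded number of others. Equations (\ref{decb}) and (\ref{ker}) then give
\[
\|[g,b]\|^2\le\frac{CNR}{\Lambda},\qquad
\sum_z\|H'_z\|^2\le\frac{CN}\Lambda,\qquad
\|\mathcal W'\|^2\le CN\left(\frac1{R\Lambda}+\frac R{\Lambda^3}\right)\le\frac{CN}{R\Lambda}.
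\]

Let $X$ be $X_0$ minus the two corrections $[g,b]$. The corrections are orthogonal to $\mathcal J$, since a two-site current cannot overlap both of their distant centered factors. So $\langle\mathcal JX\rangle=NT\langle\pi_0^2\rangle$, while Eq.~(\ref{norms}) yields
\[
\|X\|_+^2+\|AX\|_-^2\le CN\left[\frac\Lambda t+\frac1\Lambda\Big(\frac1\gamma+\frac tR+\gamma R\Big)\right]
\le CN\left[\frac\Lambda t+\frac{\sqrt{\gamma t}}\Lambda\right]\le CN\Big(\frac\gamma t\Big)^{1/4}.
\]
By Eq.~(\ref{var}), $\kappa_N\ge c\,(t/\gamma)^{1/4}$. This is the lower bound in Eq.~(\ref{mainC}), and the proof of Eqs.~(\ref{main}) is complete.

The splitting (\ref{split}) follows by comparing different noise rates at fixed $\xi=\gamma t$, a comparison also made in Ref.~\cite{BG}. With $B_\xi=1/\xi-S$, Eq.~(\ref{var}) becomes
\[
NT^2\,\gamma\kappa_N(\xi/\gamma,\gamma)=\min_Y\left[\big\langle(\mathcal J-AY)B_\xi^{-1}(\mathcal J-AY)\big\rangle+\gamma^2\langle YB_\xi Y\rangle\right].
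\]
The right side is nondecreasing in $\gamma$, and this property survives the limit superior in $N$. Hence $K(\xi)$ exists and $\kappa_A\ge0$. For $\xi'>\xi$ we have $B_\xi^{-1}\le B_{\xi'}^{-1}$ and $B_\xi\le(\xi'/\xi)B_{\xi'}$. The minimum at $(\xi,\gamma)$ is therefore at most the minimum at $(\xi',\gamma\sqrt{\xi'/\xi})$, which gives $K(\xi)\le K(\xi')$. Finally, Eqs.~(\ref{mainA}) and (\ref{mainB}) give $K(\xi)\asymp\xi/(1+\xi)$.

These results constrain the anomalous amplitude. By Eqs.~(\ref{mainC}) and (\ref{split}), $\kappa_A\asymp1/\gamma$ at $t=C_1\gamma^{-3}$ for a sufficiently large constant $C_1$. If a single power law $\kappa_A\asymp c_A(\gamma)\,t^\eta$ holds from that time on, then necessarily
\begin{equation}
c_A(\gamma)\asymp\gamma^{3\eta-1}.
\end{equation}
An amplitude independent of $\gamma$, as assumed in Ref.~\cite{LLP}, is thus possible only for the KPZ value $\eta=1/3$. For that value the formula $\ell_c\approx\ell^{1/\eta}$ agrees with Eqs.~(\ref{main}). An asymptotic law with $\eta=1/2$ would need $c_A\le C\sqrt\gamma$, by Eq.~(\ref{upper}), and a crossover at $\gamma^{-2}$ is excluded.

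The proof also shows where the harmonic chain differs. There $\kappa\asymp\sqrt{t/\gamma}$ for $t\ge1/\gamma$~\cite{BBO}, so the heat current cannot be removable. Step (ii) used a charge that is orthogonal to stretch, momentum and energy, but whose current overlaps the momentum. By the sum rule above, with $p_0$ in place of $r_0$, such a charge must overlap the momentum current. In the harmonic chain the momentum current is proportional to the stretch, so no such charge exists.

Several questions remain open. We have not determined $\eta$ within $[1/4,1/2]$. The plateau height is bounded above and below throughout the window (\ref{mainB}), but $\gamma\kappa$ is shown to converge to $\kappa_0$ only when $\gamma\to0$ precedes $\gamma t\to\infty$. Our statements concern the equilibrium quantity (\ref{GK}). Reading them as $\ell_c\approx\ell^3$ for a chain between two reservoirs requires the usual identification of $t$ with the sound transit time~\cite{reviews}, which we have not proved. Lastly, steps (iii) and (iv) rely on the random exchanges, so deterministic perturbations such as unequal masses need a further idea.

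\end{document}
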